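\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eref}[1]{(\ref{#1})}
\newcommand{\hf}{\hat f}
\newcommand{\hh}{\hat h}

\begin{document}

\title{Exact high order behaviour of multiparticle correlations
in quark and gluon jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupled QCD evolution equations for quark and gluon jets, with complete
splitting functions and energy conserved in every branching, are solved
analytically in the limit which governs correlations of high order. For running
coupling and initial conditions at threshold, the two generating functions are
proved to grow exponentially with the jet virtuality at a common rate. The gluon
prefactor and the power of the quark prefactor are found exactly. For fixed
coupling of any strength the same method gives the factorial moments of large
order $q$. The ratio of the unnormalized quark and gluon moments falls like
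$q^{-1.18}$, with an exponent which depends on the colour factors only. The
multiplicity distributions of the two jets therefore have the same exponential
tail, contrary to the power relation used in present analytical descriptions. The
ratio of factorial cumulants to factorial moments changes sign infinitely often.
\end{abstract}

\noindent
Keywords: Perturbative QCD, jets, multiplicity moments, KNO scaling,
$e^+e^-$ annihilation.

\section{Introduction}

Multiplicity fluctuations in jets can be calculated in perturbative QCD from an
angular ordered parton cascade, stopped at a transverse momentum $Q_0$ and related
to hadrons by local parton hadron duality \cite{dkmt,lphd}. In the modified
leading logarithmic approximation (MLLA) the cascade obeys two coupled nonlinear
equations for the generating functions of quark and gluon jets. Their expansion
in $\sqrt{\alpha_s}$ fails for moments of high order $q$, since the true parameter
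is $q\sqrt{\alpha_s}$.

The complete equations have therefore been treated order by order. Lupia
\cite{lupia} integrated them numerically from threshold for the first 20 factorial
moments and found agreement with data on quark and gluon jets. The energy
dependence was later studied numerically in gluodynamics \cite{bfo}. For fixed
coupling, Dremin and Hwa \cite{dh} reduced the equations to a recursion in $q$.

Formulae for large $q$ have been obtained from simplified equations. Dokshitzer
\cite{dok} added energy conservation to the double logarithmic approximation
(DLA) for a gluon jet. This scheme, now called MDLA, gives a tail of the form
predicted by Polyakov \cite{pol}. Dokshitzer and Webber \cite{dw1,dw2} have
recently built on it a successful description of LEP and LHC data. They take over
from the DLA the rule that the quark generating function is a power of the gluon
one. Duan et al.\ \cite{duan} iterated instead the MDLA recursion for the quark
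moments, and noticed that these do not obey the rule. None of these large order
treatments keeps the hard parts of the splitting functions or the process
$g\to q\bar q$ in the equations for the moments.

In this letter we derive the high order behaviour from the complete equations
of \cite{lupia}, without dropping any term, both for running and for fixed
coupling. The functional form of the MDLA gluon moments is confirmed, with a
different coefficient. For quark jets and for $e^+e^-$ annihilation the leading
exponent of the tail is changed, and a new universal power appears.

\section{The theoretical framework}

Let $Z_a(x,u)=\sum_nP_nu^n$ be the generating function of a gluon ($a=G$) or
quark ($a=Q$) jet of virtuality $xQ_0$. With $t=u-1$, the unnormalized factorial
moments and cumulants are defined by
\begin{equation}
Z_a=\sum_q\tilde F_a^{(q)}\frac{t^q}{q!},\qquad
\ln Z_a=\sum_q\tilde K_a^{(q)}\frac{t^q}{q!}.
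\end{equation}
Division by the $q$-th power of the mean multiplicity $N_a=\tilde F_a^{(1)}$ gives
$F_a^{(q)}$ and $K_a^{(q)}$, and $H_q=K^{(q)}/F^{(q)}$.

Throughout, $k'=x-k$ and $z=k/x$. The evolution equations \cite{dkmt,lupia} are
\begin{equation}
xZ_a'(x)+S_a(x)Z_a(x)=I_a(x)\quad(x>2),\qquad Z_a(x)=u\quad(1\le x\le2),
\label{ev}
\end{equation}
with the real emission terms
\begin{align}
I_G&=\int_1^{x-1}\frac{dk}{x}\,\gamma_0^2(\min(k,k'))
\bigl[w_G(z)Z_G(k)Z_G(k')+w_F(z)Z_Q(k)Z_Q(k')\bigr],\nonumber\\
I_Q&=\int_1^{x-1}\frac{dk}{x}\,\gamma_0^2(\min(k,k'))\,w_Q(z)Z_G(k)Z_Q(k')
\label{real}
\end{align}
and the splitting functions
\begin{equation}
w_G=\frac{[1-z(1-z)]^2}{2z(1-z)},\quad
w_F=\frac{n_f[z^2+(1-z)^2]}{4N_C},\quad
w_Q=\frac{C_F}{N_C}\frac{1+(1-z)^2}{2z}.
\end{equation}
The virtual term $S_a=O(\ln x)$ is $I_a$ with every $Z$ replaced by 1. A jet
contains at most $x$ partons, so $Z_a$ is a polynomial in $t$ with nonnegative
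coefficients.

The coupling enters through $\gamma_0^2(k)=2N_C\alpha_s(kQ_0)/\pi$. We need only
that it is positive, nonincreasing and continuously differentiable for $k\ge1$,
with $(\ln\gamma_0^2)'\to0$ and
\begin{equation}
\gamma_0^2(k)\sim\frac{\beta^2}{\ln k},\qquad \beta^2=\frac{12N_C}{11N_C-2n_f},
\end{equation}
at large $k$. This includes the one-loop coupling for any $Q_0>\Lambda$. The sign
$\sim$ means that the ratio tends to 1, and $c$, $C$ denote positive constants
which may change from line to line.

Two polynomials control the solution:
\begin{equation}
v(z)=\frac{10}{7}[1-z(1-z)]^2,\qquad
\omega(z)=\frac{10C_F}{7N_C}[1+(1-z)^2].
\end{equation}
In terms of them $w_G=7v/[20z(1-z)]$ and $w_Q=7\omega/(20z)$. They satisfy
\begin{equation}
\int_0^1v\,dz=1,\qquad \frac{45}{56}\le v\le\frac{10}{7},\qquad
0<\omega\le\omega(0)<\frac{10}{7}.
\label{bounds}
\end{equation}
The function $\Omega(s)=\int_0^1\omega(z)(1-z)^sdz$ decreases from $+\infty$ at
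$s=-1$ to a value below 1 at $s=0$. We define $\delta\in(-1,0)$ by
\begin{equation}
\Omega(\delta)=\frac{10C_F}{7N_C}\Bigl(\frac1{\delta+1}+\frac1{\delta+3}\Bigr)=1.
\label{delta}
\end{equation}
For three colours $\delta=(\sqrt{5569}-86)/63=-0.1805\ldots$

We shall prove two results.

\medskip\noindent
{\bf (I) Running coupling.} For each $u>1$ there is a number $0<p(u)\le\ln u$,
the same for both jets, such that the solution of \eref{ev} obeys
\begin{equation}
Z_G\sim\frac{20}{7}\,\frac{px\,e^{px}}{\gamma_0^2(x)},\qquad
Z_Q=x^{\delta+o(1)}e^{px}\qquad(x\to\infty).
\label{res1}
\end{equation}
The rate vanishes at $u=1$ with an essential singularity,
\begin{equation}
\ln p(u)\sim-\frac{\ln^2(u-1)}{4\beta^2}\qquad(u\to1^+).
\label{res2}
\end{equation}
If $x\to\infty$ and $q/x\to\theta\in(0,1)$, then for both jets
\begin{equation}
\frac1x\ln\frac{\tilde F_a^{(q)}(x)}{q!}\;\to\;
\min_{t>0}\,[\,p(1+t)-\theta\ln t\,].
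\label{res3}
\end{equation}

\medskip\noindent
{\bf (II) Fixed coupling.} For any constant $\gamma_0>0$ and $n_f\ge1$ consider
the scaling solution of \cite{dh}, in which $N_G\propto x^\gamma$ and $r=N_G/N_Q$
is constant. There is a number $A>0$ such that, for $q\to\infty$,
\begin{equation}
F_G^{(q)}\sim\frac{20}{7}\,\frac{\gamma^2}{\gamma_0^2}\,
\frac{q\;q!\,A^q}{\Gamma(1+\gamma q)},\qquad
F_Q^{(q)}=q^{\delta+o(1)}\,\frac{q!\,(rA)^q}{\Gamma(1+\gamma q)}.
\label{res4}
\end{equation}

\subsection{A limiting system}
\label{sec:limit}

Both problems reduce to one system, from which the coupling has disappeared. In
case (I) the variable $x$ is real, $x\ge1$, and $\tau$ below is a positive
constant. In case (II) $x=0,1,2,\dots$, integrals stand for sums, and $\tau=0$,
$f(0)=0$, $h(0)=1$. Let $f$ and $h$ be positive for $x\ge1$. In the real case let
them be continuous, and continuously differentiable for large $x$. Suppose that
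for $x\to\infty$
\begin{align}
\tau f'(x)+(1+o(1))f(x)&=\frac{1+o(1)}{x}\int v(z)f(k)f(k')\,dk+T(x),
\label{sysf}\\
\tau h'(x)+(1+o(1))h(x)&=\frac{1+o(1)}{x}\int\omega(z)f(k)h(k')\,dk,
\label{sysh}
\end{align}
where $0\le T\le Cx^{-3}(h*h)$ and $(h*h)(x)=\int h(k)h(k')dk$. Suppose also that
$\int(f+h)e^{-\sigma x}dx$ converges for $\sigma>0$ and diverges for $\sigma<0$.
We claim that
\begin{equation}
f(x)\to1,\qquad h(x)=x^{\delta+o(1)}.
\label{claim}
\end{equation}

It is easy to see that \eref{claim} is consistent with the equations. The work
lies in excluding other behaviour, such as oscillations in $\ln x$. Sinai and
Vinogradov \cite{sv} studied this question for a single quadratic recursion of the
type \eref{sysf}, and proved convergence provided that certain inequalities hold
for a long initial part of the sequence. The following argument uses the special
form of $v$ and needs no such input. It works with the transforms
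\[
\hf_j(\sigma)=\int x^jf(x)e^{-\sigma x}dx,\qquad
\hh_j(\sigma)=\int x^jh(x)e^{-\sigma x}dx
\]
in the limit $\sigma\to0^+$.

\paragraph{(a) $\hf_0$ diverges.}
Let $E_Y(\sigma)$ be the transform of $f+h$ truncated at $x=Y$. Add \eref{sysf}
and \eref{sysh}, multiply by $xe^{-\sigma x}$ and integrate from a large fixed
$x_0$ to $Y$. The derivative is integrated by parts, and its boundary term at $Y$
is nonnegative. For small $|\sigma|$ this gives $-E_Y'\le C(1+E_Y^2)$, with $C$
independent of $Y$. If $E_\infty(0)$ were finite, $E_Y$ would then stay bounded
as $Y\to\infty$ at some negative $\sigma$, against the hypothesis. Hence
$\hf_0+\hh_0\to\infty$. Eq.~\eref{sysh} alone gives
$-\hh_0'\le C(1+\hf_0\hh_0)$, so $\hh_0$ is bounded if $\hf_0$ is. Therefore
$\hf_0\to\infty$.

Any bounded range of $x$ is thus negligible in the transforms of $f$ and of its
convolutions, and the factors $1+o(1)$ can be taken out of the integrals. Multiply
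\eref{sysf} by $x^{j+1}e^{-\sigma x}$ and integrate. The derivative contributes
$\tau\sigma\hf_{j+1}-\tau(j+1)\hf_j+O(1)=o(\hf_{j+1})$, so that
\begin{equation}
\hf_{j+1}\sim\iint(k+k')^j\,v\Bigl(\frac{k}{k+k'}\Bigr)f(k)f(k')
e^{-\sigma(k+k')}dk\,dk'+\hat T_j,
\label{transf}
\end{equation}
where $0\le\hat T_j\le C\int_{x\ge1}x^{j-2}(h*h)e^{-\sigma x}dx$.

\paragraph{(b) Quark pairs are negligible.}
By \eref{transf} and \eref{bounds}, $-\hf_0'=\hf_1\ge(\frac{45}{56}+o(1))\hf_0^2$.
Integration gives $\hf_0\le C/\sigma$. The transform of \eref{sysh} gives
$-\hh_0'\le(\omega(0)+o(1))\hf_0\hh_0$. Since
$\frac{56}{45}\omega(0)<\frac{16}{9}$, a comparison of the two logarithmic
derivatives yields
\begin{equation}
\hh_0\le C\hf_0^{16/9}\le C\sigma^{-16/9}\qquad(0<\sigma\le1).
\label{hbound}
\end{equation}
For $x\ge1$ and $\sigma\le\frac12$ one has
$x^{-2}e^{-\sigma x}\le C\int_\sigma^1se^{-sx}ds$. For $s\ge\sigma$,
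eq.~\eref{hbound} gives $\hh_0(s)^2\le C\hf_0(\sigma)^{17/9}s^{-5/3}$. Thus
\[
\hat T_0\le C\int_\sigma^1s\,\hh_0(s)^2ds\le C\hf_0^{17/9}=o(\hf_0^2).
\]
It follows that $\hf_1\le(\frac{10}{7}+o(1))\hf_0^2$, and so $\hf_0\ge c/\sigma$.

Put $U_j=(-d/d\sigma)^j\hf_0^2$. This is the double integral in \eref{transf} with
$v$ replaced by 1. Jensen's inequality gives
$U_4\ge\hf_0\hf_4\ge\hf_1^4/\hf_0^2\ge c\sigma^{-6}$. On the other hand
$\hat T_4\le C\sigma^{-2}\hh_0(\sigma/2)^2\le C\sigma^{-50/9}$. Hence
$\hat T_4=o(U_4)$.

\paragraph{(c) The hierarchy closes and contracts.}
Define $m_j=\hf_{j+1}/U_j$. The gluon splitting function has the property
\[
(k+k')^4\,v\Bigl(\frac{k}{k+k'}\Bigr)=\frac{10}{7}(k^2+kk'+k'^2)^2 .
\]
For $j=4$ the double integral in \eref{transf} is therefore
$\frac{10}{7}(2\hf_0\hf_4+4\hf_1\hf_3+3\hf_2^2)$, while
$U_4=2\hf_0\hf_4+8\hf_1\hf_3+6\hf_2^2$. Thus
\begin{equation}
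m_4\sim\frac57\,\frac{2+V}{1+V},\qquad
V=\frac{4\hf_1\hf_3+3\hf_2^2}{\hf_0\hf_4}.
\label{m4}
\end{equation}
In particular $\varrho=\limsup m_4/\liminf m_4$ is finite. Now $m_{j+1}$ is the
ratio of the derivatives of $\hf_{j+1}$ and $U_j$, and $U_j\to\infty$. By
l'H\^opital's rule all limit points of $m_0,\dots,m_3$ lie between $\liminf m_4$
and $\limsup m_4$. The definition of the $m_j$ gives in turn
\begin{gather*}
\hf_1=m_0\hf_0^2,\qquad \hf_2=2m_0m_1\hf_0^3,\qquad
\hf_3=2m_0m_2(2m_1+m_0)\hf_0^4,\\
\hf_4=4m_0m_3(2m_1m_2+m_0m_2+3m_0m_1)\hf_0^5,
\end{gather*}
and therefore
\[
\frac{2V}{3}=\frac{m_0}{m_3}\;
\frac{6m_1m_2+3m_0m_2+m_0m_1\bigl(2\frac{m_2}{m_0}+\frac{m_2}{m_1}
+6\frac{m_1}{m_0}\bigr)}{6m_1m_2+3m_0m_2+9m_0m_1}.
\]
The last fraction is a weighted mean of 1 and of ratios $m_i/m_j$. Hence
$|\ln(2V/3)|\le2\ln\varrho+o(1)$.

The right side of the first relation in \eref{m4} equals 1 at $V=3/2$. The
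derivative of its logarithm with respect to $\ln V$ has modulus
$V/[(1+V)(2+V)]<1/5$. So $|\ln m_4|\le\frac25\ln\varrho+o(1)$, which implies
$\ln\varrho\le\frac45\ln\varrho$. We conclude that $\varrho=1$ and that
$m_0,\dots,m_4$ all tend to 1.

As $m_0=(1/\hf_0)'$, we have $\hf_0\sim1/\sigma$. For nonnegative $f$, Karamata's
theorem (\cite{bgt}, Theorem 1.7.1) states that this is equivalent to
\begin{equation}
\int^xf(k)\,dk\sim x.
\label{mean}
\end{equation}
Thus $f(k)$ can be replaced by 1 in an average over $z$ with a piecewise
continuous weight.

\paragraph{(d) $f$ tends to 1.}
If $f(k),f(k')\ge\ell$, then $f(k)f(k')\ge\ell[f(k)+f(k')]-\ell^2$. By
\eref{mean}, the right side of \eref{sysf} is therefore at least
$\ell(2-\ell+o(1))$ whenever $\ell\le1$ is a lower bound for $f$ between some
fixed point and $x$.

If $\inf_{x\ge1}f=0$, there are arbitrarily large $x$ at which $f$ reaches a new
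minimum $\ell\to0$, with $\tau f'\le0$. There \eref{sysf} would give
$1\ge2+o(1)$. Hence $\ell_*=\liminf f$ is positive, and $\ell_*\le1$ by
\eref{mean}. Choose a sequence along which $f\to\ell_*$ and $\tau f'\to0$. In the
real case one takes local minima, or uses the mean value theorem if $f$ converges.
Along this sequence \eref{sysf} gives $\ell_*\ge\ell_*(2-\ell_*)$, so $\ell_*=1$.
Together with \eref{mean} this implies $\int^x|f-1|\,dk=o(x)$.

Next let $B(x)$ be the largest value of $f(k)$ and $h(k)/k$ for $1\le k\le x$.
From \eref{hbound}, $\int^xh\,dk=O(x^{16/9})$. Split each convolution at $k=x/2$
and bound the factor with the larger argument by means of $B$. In the first
convolution, write the other factor as $1+(f-1)$ and use $B$ only in the second
term. One finds
\begin{gather*}
\frac1x\int vf(k)f(k')\,dk\le1+o(1)+o(1)B,\qquad T\le Cx^{-2/9}B,\\
\frac1{x^2}\int\omega f(k)h(k')\,dk\le\Bigl(\frac57+o(1)\Bigr)B .
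\end{gather*}
At a large $x$ where $f$ or $h/x$ sets a new record for $B$, the corresponding
derivative term is nonnegative. The equations then give
$B\le1+o(1)+(\frac57+o(1))B$. So $B$ is bounded, and the right side of \eref{sysf}
is at most $1+o(1)$. Along a sequence with $f\to\limsup f$ and $\tau f'\to0$ we
get $\limsup f\le1$. Hence $f\to1$.

\paragraph{(e) The quark exponent.}
For $s>-1$ we now have
\[
\frac1x\int\omega(z)f(k)(1+k')^sdk\sim\Omega(s)(1+x)^s .
\]
At a new maximum of $h/(1+x)^s$, eq.~\eref{sysh} gives $1\le\Omega(s)+o(1)$. For
$s>\delta$ this is impossible at large $x$, so $h\le C(1+x)^s$. At a new minimum
it gives $1\ge\Omega(s)+o(1)$, so $h\ge c(1+x)^s$ for $-1<s<\delta$. This
completes the proof of \eref{claim}.

\subsection{Running coupling}

We first need a bound which joins two jets into one. Write $P\succeq P'$ if
$P-P'$ has nonnegative coefficients in $t$. Solve \eref{ev} as a linear equation
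with source $I_a$. Since $S_a/x$ is bounded, $Z_a(y')\succeq cZ_a(y)$ for
$y\le y'\le y+2$, and $Z_a(x)\succeq(c/x)\int_{x-1}^xI_a(y)dy$ for $x\ge3$. Let
$x=x_1+x_2+2$ with $x_1,x_2\ge1$, and keep only $x_1\le k\le x_1+1$ in
\eref{real}. As $w_G,w_Q\ge c$ and $\gamma_0^2(x)\ge c/x$,
\begin{equation}
Z_a(x)\succeq c\,x^{-3}Z_G(x_1)Z_a(x_2).
\label{join}
\end{equation}

Now join $J=\lfloor(x-1)/(y+2)\rfloor$ gluon jets of size $y\ge1$ along a balanced
binary tree. A vertex above $i$ leaves costs a factor $c[i(y+2)]^{-3}$, and the
sum of $\ln i$ over the vertices is $O(J)$. A last use of \eref{join}, with
$Z_a(x_2)\succeq1$, gives
\begin{equation}
Z_a(x)\succeq c\,x^{-3}\bigl[c\,y^{-3}Z_G(y)\bigr]^J,
\label{blocks}
\end{equation}
with $c$ independent of $x$ and $y$.

Define $p(u)$ as the abscissa of convergence of the Laplace transform of
$Z_G+Z_Q$. From $Z_a\le u^x$ we have $p\le\ln u$. From \eref{blocks} and Jensen's
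inequality,
\begin{equation}
p(u)\ge\frac{\ln Z_G(y,u)-3\ln y-C}{y+2}\ge\frac{N_G(y)\ln u-3\ln y-C}{y+2}.
\label{plow}
\end{equation}

\paragraph{Positivity of $p$ and proof of \eref{res2}.}
For $b>0$ let $\varphi(x)=\exp(2b\sqrt{\ln x+b^2})$, which has the familiar DLA
form. It is increasing and concave, and $x\varphi'\le\varphi$. By l'H\^opital's
rule
\begin{equation}
\int_1^{x}\frac{dk}{k}\gamma_0^2(k)\varphi(k)\sim\frac{\beta^2}{b^2}\,x\varphi'(x),
\qquad
\frac{\varphi(x)}{x}\int_1^x\gamma_0^2(k)\,dk=o(x\varphi'(x)),
\label{dla}
\end{equation}
and the same holds with upper limit $x/2$.

Take $b<\beta$. Differentiating \eref{ev} at $u=1$ and dropping the positive
terms with $N_Q$, we get
\[
xN_G'\ge\int_1^{x-1}\frac{dk}{x}\gamma_0^2
\bigl\{w_G[N_G(k)+N_G(k')-N_G(x)]-w_FN_G(x)\bigr\}.
\]
For $z\le\frac12$ one has $2w_G=1/z+O(1)$ and
$\varphi(x)-\varphi(k')\le2z\varphi(x)$. With $\varphi$ in place of $N_G$, the
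right side is thus $(\beta^2/b^2+o(1))x\varphi'$. This exceeds $x\varphi'$ beyond
some $x_0$. Choose $c$ with $N_G>c\varphi$ on $[1,x_0]$. A first point of contact
would require $N_G'\le c\varphi'$, which is excluded, so $N_G>c\varphi$
everywhere. Then \eref{plow} shows that $p(u)>0$ for all $u>1$. For small $t$,
choosing $\varphi(y)=t^{-1-\epsilon}$ with $\epsilon>0$ gives $p\ge1/y$, where
$\ln y\sim(1+\epsilon)^2\ln^2t/(4b^2)$.

Take next $b>\beta$, and $\epsilon>0$ with $e^\epsilon\beta^2<b^2$. Let $\psi$
equal $\varphi$ up to a point $y$ and follow the tangent of $\varphi$ beyond it.
Since $\psi'\ge\varphi'(y)$,
\[
\psi(k)+\psi(k')-\psi(x)\le\psi(k)-k\varphi'(y)\le\varphi(\min(k,y)).
\]
Fix a large $x_0$, and for small $t$ define $y\ge x_0$ by
$x_0t\varphi(y)=\epsilon$. On $[1,x_0]$ both $Z_a$ lie below $e^{x_0t\psi}$. The
kernels of either equation, folded onto $z\le\frac12$, add up to at most $1/z+C$.
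At a first point $x$ where one $Z_a$ reaches $e^{x_0t\psi}$, eq.~\eref{ev} would
therefore give
\[
x\psi'(x)\le e^\epsilon\int_1^{x/2}dk\Bigl(\frac1k+\frac Cx\Bigr)
\gamma_0^2(k)\,\varphi(\min(k,y)).
\]
For $x_0\le x\le y$ this contradicts \eref{dla}. For $x>y$ the left side is
$(x/y)\,y\varphi'(y)$. The right side is at most
$[e^\epsilon\beta^2/b^2+o(1)(1+\ln(x/y))]\,y\varphi'(y)$, where $o(1)$ refers to
large $y$, and this is again a contradiction. Hence $Z_a<e^{x_0t\psi}$ for all
$x$. It follows that $p\le x_0t\varphi'(y)\le\epsilon/y$, where
$\ln y\sim\ln^2t/(4b^2)$. Letting $b\to\beta$ and $\epsilon\to0$ in the two bounds
proves \eref{res2}.

\paragraph{Proof of \eref{res1}.}
Substitute
\begin{equation}
Z_G=\frac{20}{7}\,\frac{px\,e^{px}}{\gamma_0^2(x)}\,f(x),\qquad
Z_Q=\frac{e^{px}}{\gamma_0^2(x)}\,h(x)
\end{equation}
in \eref{ev}. The exponentials cancel by energy conservation, and the factors $k$
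and $k'$ cancel the poles of the splitting functions. The couplings combine into
\[
\frac{\gamma_0^2(x)\,\gamma_0^2(\min(k,k'))}{\gamma_0^2(k)\,\gamma_0^2(k')}
=\frac{\gamma_0^2(x)}{\gamma_0^2(\max(k,k'))},
\]
which tends to 1 uniformly in $k$. The terms $S_a/x$, $1/x$ and
$(\ln\gamma_0^2)'$ are $o(1)$. What remains is \eref{sysf}--\eref{sysh} with
$\tau=1/p$, where $T$ is the contribution of $g\to q\bar q$. The condition on the
transform holds by the definition of $p$. So \eref{claim} gives \eref{res1}.

\paragraph{Proof of \eref{res3}.}
The upper bound follows from \eref{res1} and
$\tilde F_a^{(q)}/q!\le t^{-q}Z_a(x,1+t)$.

For the lower bound we use the saddle point theorem for large powers (\cite{fs},
Theorem VIII.8). If a polynomial $P$ of degree $d$ has positive coefficients and
$q/J\to\vartheta\in(0,d)$, the coefficient of $t^q$ in $P^J$ is
$\exp\{J\min_t[\ln P(t)-\vartheta\ln t]+o(J)\}$.

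Take $P(t)=Z_G(y,1+t)$. Its degree is at least $y-1$. Indeed
$\tilde F_G^{(q)}(y)>0$ for $y>q$, by induction, since the source of this moment in
\eref{real} contains $N_G(k)\tilde F_G^{(q-1)}(k')$. For large fixed $y$,
eq.~\eref{blocks} then gives
\[
\liminf\frac1x\ln\frac{\tilde F_a^{(q)}}{q!}\ge
\min_t\Bigl[\frac{\ln Z_G(y,1+t)}{y+2}-\theta\ln t\Bigr]-\frac{3\ln y+C}{y+2}.
\]
The bracket is convex in $\ln t$ and converges to $p(1+t)-\theta\ln t$ for
$y\to\infty$. This limit tends to $+\infty$ for $t\to0$. It does so also for
$t\to\infty$, by the first inequality in \eref{plow} and $\theta<1$. The minima
therefore converge, and \eref{res3} follows.

\subsection{Fixed coupling}

In the scaling solution $z$ runs from 0 to 1 and $Z_a=\sum_qc_{a,q}(tN_G)^q$. Here
$c_{G,q}=F_G^{(q)}/q!$ and $c_{Q,q}=F_Q^{(q)}/(r^qq!)$. With
$e_i=z^{\gamma i}(1-z)^{\gamma(q-i)}$, eq.~\eref{ev} becomes the recursion of
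\cite{dh},
\begin{align}
\gamma q\,c_{G,q}&=\gamma_0^2\int_0^1dz\,\Bigl\{
w_G\Bigl[\sum_{i=0}^qc_{G,i}c_{G,q-i}e_i-c_{G,q}\Bigr]
+w_F\Bigl[\sum_{i=0}^qc_{Q,i}c_{Q,q-i}e_i-c_{G,q}\Bigr]\Bigr\},\nonumber\\
\gamma q\,c_{Q,q}&=\gamma_0^2\int_0^1dz\,
w_Q\Bigl[\sum_{i=0}^qc_{G,i}c_{Q,q-i}e_i-c_{Q,q}\Bigr].
\label{rec}
\end{align}
On the right, the vector $(c_{G,q},c_{Q,q})$ is multiplied by $M(\gamma q)$, where
\[
M(s)=\gamma_0^2\int_0^1dz
\begin{pmatrix}w_G[z^s+(1-z)^s-1]-w_F&2w_Fz^s\\
w_Qz^s&w_Q[(1-z)^s-1]\end{pmatrix}.
\]
The entries of $M$ decrease with $s$, and the off-diagonal ones are positive. Its
largest eigenvalue falls from $+\infty$ at $s=0$ to zero at $s=1$, where the
eigenvector is $(1,1)$. The equation for $q=1$ thus fixes a unique
$\gamma\in(0,1)$ and a positive eigenvector $(1,1/r)$. For $q\ge2$ the matrix
$\gamma q-M(\gamma q)$ has an inverse with positive entries, so all $c_{a,q}$ are
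positive.

We extract a Gamma function, as in the MDLA solution \cite{dok}, and put
\begin{equation}
f(q)=\frac{7\gamma_0^2}{20\gamma}\,\frac{\Gamma(\gamma q)\,c_{G,q}}{A^q},\qquad
h(q)=\frac{\Gamma(1+\gamma q)\,c_{Q,q}}{A^q},
\label{fh}
\end{equation}
with $f(0)=0$. Move the diagonal entries of $M$, which are $O(\ln q)$, to the left
side of \eref{rec}. With $i'=q-i$, the remaining integrals are
\begin{gather*}
\int w_Ge_i\,dz=\frac7{20}\frac{\Gamma(\gamma i)\Gamma(\gamma i')}{\Gamma(\gamma q)}
\langle v\rangle,\qquad
\int w_Qe_i\,dz=\frac7{20}
\frac{\Gamma(\gamma i)\Gamma(1+\gamma i')}{\Gamma(1+\gamma q)}\langle\omega\rangle,\\
\int w_Fe_i\,dz=\frac{\Gamma(1+\gamma i)\Gamma(1+\gamma i')}{\Gamma(2+\gamma q)}
\langle w_F\rangle .
\end{gather*}
The brackets are averages over Beta distributions with mean $i/q+O(1/q)$ and
variance $O(1/q)$, uniformly in $i$. Hence $\langle v\rangle\sim v(i/q)$ and
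$\langle\omega\rangle\sim\omega(i/q)$ uniformly. For any $A>0$, eq.~\eref{rec} is
then the system \eref{sysf}--\eref{sysh} with $x=q$ and $\tau=0$.

It remains to choose $A$. Set $A=1$ for the moment and let $g=f+h$. The terms
containing $h(0)$ can be absorbed on the left for large $q$. With suitable
constants we then have, for all $q\ge2$,
\[
g(q)\le\frac{C}{q-1}\sum_{i=1}^{q-1}g(i)g(q-i),\qquad
f(q)\ge\frac{c}{q-1}\sum_{i=1}^{q-1}f(i)f(q-i).
\]
By induction $[cf(1)]^q/c\le g(q)\le[Cg(1)]^q/C$. So $\limsup g(q)^{1/q}$ is
positive and finite, and we take it as $A$. The condition on the transform in
Sect.~\ref{sec:limit} now holds, and \eref{claim} gives \eref{res4}.

\subsection{Events with two quark jets}

As in \cite{lupia}, we describe an $e^+e^-$ event by two independent quark jets,
with generating function $Z_Q^2$. For running coupling this equals
$x^{2\delta+o(1)}e^{2px}$. For fixed coupling its coefficients are
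\[
\sum_{i=0}^qc_{Q,i}c_{Q,i'}=A^q\sum_{i=0}^q
\frac{h(i)h(i')}{\Gamma(1+\gamma i)\Gamma(1+\gamma i')}.
\]
By Stirling's formula the sum without the factors $h$ is asymptotic to
$2^{\gamma q}/[\gamma\Gamma(1+\gamma q)]$. The terms outside $q/4<i<3q/4$ are
exponentially suppressed. Dividing by the mean multiplicity $2N_Q$, we obtain
\begin{equation}
F^{(q)}_{e^+e^-}=q^{2\delta+o(1)}\,
\frac{q!\,(2^{\gamma-1}rA)^q}{\Gamma(1+\gamma q)}.
\label{twohem}
\end{equation}

\section{Phenomenology at high order}

\subsection{Single quark and gluon jets}

The constants $p$ and $A$ depend on the early stages of the evolution, and we have
no closed form for them. They are fixed by the solution at one large value of $x$
or $q$. Solving the gluon formulae in \eref{res1} and \eref{res4} for $p$ and $A$
leaves errors $o(1/x)$ and $o(1/q)$. Both constants cancel in the comparison of the
two jets:
\begin{equation}
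\frac{Z_Q}{Z_G}=x^{\delta-1+o(1)}\quad\text{in case (I)},\qquad
\frac{\tilde F_Q^{(q)}}{\tilde F_G^{(q)}}=q^{\delta-1+o(1)}\quad\text{in case (II)}.
\label{ratio}
\end{equation}
The exponent $\delta-1=-1.1805\ldots$ does not depend on the coupling, the cutoff
or the number of flavours.

We now compare with the MDLA. Its formulae contain a single anomalous dimension
$\gamma$, so the rest of this section refers to case (II). At large $q$ the MDLA
gluon moments \cite{dok,dw1} are $2q\,q!\,A^q/\Gamma(1+\gamma q)$, with
$A\simeq\Gamma(1+\gamma)/2.552$. Eq.~\eref{res4} shows that this dependence on $q$
survives in the complete equations. The coefficient 2 is replaced by
$\frac{20}{7}\gamma^2/\gamma_0^2$, where the factor $10/7$ comes from the hard
part of $w_G$.

The $F_a^{(q)}$ are the moments of the KNO distribution of $\nu=n/N_a$. We sum them
into $\Phi_a(y)=\langle e^{y\nu}\rangle$. By Stirling's formula,
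$\sum_{q\ge1}(\gamma q)^s\xi^{\gamma q}/\Gamma(1+\gamma q)\sim\xi^se^\xi/\gamma$
for large $\xi$. With $A_G=A$, $A_Q=rA$ and $\xi_a=(A_ay)^{1/\gamma}$ this gives
\begin{equation}
\Phi_G\sim\frac{20}{7\gamma_0^2}\,\xi_Ge^{\xi_G},\qquad
\Phi_Q=\xi_Q^{\delta+o(1)}e^{\xi_Q}\qquad(y\to+\infty).
\label{phi}
\end{equation}
For a nonnegative random variable, Kasahara's theorem (\cite{bgt}, Theorem 4.12.7)
states that $\ln\Phi_a\sim(A_ay)^{1/\gamma}$ is equivalent to
\begin{equation}
-\ln{\rm Prob}(n>\nu N_a)\sim(D_a\nu)^{1/(1-\gamma)},\qquad
D_a=\frac{\gamma^\gamma(1-\gamma)^{1-\gamma}}{A_a},
\label{tail}
\end{equation}
for $\nu\to\infty$. The power of $\nu$ is Polyakov's \cite{pol}. The new
information is $D_Q=D_G/r$. As functions of $n$ itself, the tails of quark and
gluon jets of equal virtuality have the same leading exponent.

The rule used in \cite{dw1,dw2} is $\Phi_Q(y)=[\Phi_G(ry)]^{1/r}$. It gives
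$\ln\Phi_Q\sim\xi_Q/r$, which disagrees with \eref{phi}. For a given gluon tail it
overestimates the asymptotic exponent of the quark tail by the factor
\begin{equation}
r^{\gamma/(1-\gamma)} .
\label{factor}
\end{equation}
This is 1.31 for the typical values $r=3/2$ and $\gamma=0.4$. The two descriptions
are compared in Table~\ref{tab}.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c||}
\hline
 & MDLA \cite{dw1,dw2} & Complete equations\\
\hline
Coefficient in $F_G^{(q)}$ & $2$ & $20\gamma^2/(7\gamma_0^2)$\\
$D_Q/D_G$ & $r^{\gamma-1}$ & $1/r$\\
$D_{e^+e^-}/D_G$ & $(2/r)^{1-\gamma}$ & $2^{1-\gamma}/r$\\
\hline
\end{tabular}
\end{center}
\caption{Coefficient of $q\,q!\,A^q/\Gamma(1+\gamma q)$ in the gluon moments, and
ratios of the tail parameters defined in \protect\eref{tail}, at fixed coupling.}
\label{tab}
\end{table}

The difference has a simple interpretation. The power rule treats the quark as a
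source of soft gluons which does not recoil. At high multiplicity the emitted gluon
becomes harder, a bias already discussed in \cite{dw1}. Eq.~\eref{delta} can be
read as the normalization of the limiting distribution $\omega(z)(1-z)^\delta$ of
its energy fraction, which has no soft pole. The quark hands its energy to gluons
in a few hard branchings, and pays only the power \eref{ratio} for doing so.

Finally we consider $H_q$. Its oscillations were found in approximate and numerical
solutions \cite{dh,lupia,bfo}, and their possible relation to zeros of the
generating function is discussed in \cite{dremin}. Eq.~\eref{phi} allows us to
prove that they never stop.

By \eref{res4}, $\Phi_a$ is an entire function of finite order. If it had no
zeros, $\ln\Phi_a$ would be a polynomial by Hadamard's theorem. Then
$\ln\Phi_a-\xi_a$ would be constant or would grow like a power of $y$. By
\eref{phi} it behaves like a nonzero multiple of $\ln y$, since $\delta\ne0$. So
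the series $\ln\Phi_a=\sum K_a^{(q)}y^q/q!$ has a finite radius of convergence
$R_a$. Its sum is regular at $y=R_a$, because $\Phi_a(R_a)>0$. By Pringsheim's
theorem (\cite{fs}, Theorem IV.6), a series whose coefficients eventually keep one
sign is singular at that point. Hence $H_q$ changes sign infinitely often, in both
jets and for every coupling. The Cauchy--Hadamard formula and \eref{res4} also
give
\begin{equation}
\limsup_{q\to\infty}\,q^{-\gamma}|H_q|^{1/q}=\frac{(\gamma/e)^\gamma}{A_aR_a}>0 .
\end{equation}
The envelope thus eventually grows faster than any exponential, whereas for a
gluon jet in the DLA $H_q=1/q^2$.

\subsection{$e^+e^-$ annihilation}

By \eref{twohem}, the tail for a whole event has the form \eref{tail} with
$D_{e^+e^-}=2^{1-\gamma}D_G/r$. The power rule again overestimates its exponent by
the factor \eref{factor}. The cumulants are $K_Q^{(q)}/2^{q-1}$, so $H_q$ has the
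same infinite sequence of sign changes as in one quark jet.

These are asymptotic statements about the evolution equations. We have not
estimated how fast the limits are approached, and we make no comparison with data.
For the low orders measured at LEP the numerical solution of \cite{lupia} remains
the appropriate tool, and the agreement with data found in \cite{dw1,dw2} at
moderate $\nu$ is not in question. For running coupling, \eref{res3} covers orders
proportional to the virtuality. The range $1\ll q\ll x$ has been treated here for
fixed coupling only.

\section{Conclusions}

We have obtained the asymptotic solution of the complete MLLA equations for quark
and gluon jets in the region which controls high order correlations. For running
coupling with threshold conditions, and for fixed coupling, the equations reduce
to the same limiting system, whose behaviour is fixed by the splitting functions
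alone. This gives the coefficient $20/7$ for gluon jets and the exponent
$\delta=-0.1805\ldots$ for quark jets. Quark and gluon jets differ in this region
only by a power, so the DLA relation between their generating functions cannot be
extended to the far tail. At fixed coupling the oscillations of $H_q$ persist to
arbitrarily high order.

\end{document}
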